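\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{A short proof that cellular automata\\ fail the Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Salo's theorem that the automorphism group of a two-sided full shift on at least two symbols fails the Tits alternative. The counterexample is written down directly over the given alphabet, so no embedding theorem is needed. Each of its finite-index subgroups is seen to be non-solvable by looking at five configurations. The same proof covers one-sided full shifts, where it lowers Salo's bound on the alphabet size from eight to six.
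\end{abstract}

\section{Introduction}

By a theorem of Tits \cite{Ti72}, a finitely-generated linear group with no nonabelian free subgroup is virtually solvable. A group is said to satisfy the \emph{Tits alternative} when this implication holds for all of its finitely-generated subgroups.

For a finite alphabet $\Sigma$, let $\Aut(\Sigma^\Z)$ be the group of homeomorphisms of $\Sigma^\Z$ that commute with the shift, that is, of \emph{reversible cellular automata}. Define $\Aut(\Sigma^\N)$ in the same way. Answering a question of Meyerovitch, Salo \cite{Sa19} proved that the Tits alternative fails in $\Aut(\Sigma^\Z)$ whenever $|\Sigma| \geq 2$.

There are two proofs in \cite{Sa19}. The first defines a residually finite relative of $A_5 \wr \Z$ and realizes it by conveyor belts on $26$ symbols. The second uses one-sided automata on eight symbols. It describes the group they generate through a trace subshift, and then finds the powers $A_5^n$ inside that group, using an induction on commutators and the existence of long unbordered words in infinite subshifts. Both proofs rule out virtual solvability by bounding the index of solvable subgroups of $A_5^n$. Both reach arbitrary alphabets through the theorem of Kim and Roush \cite{KiRo90} that the groups $\Aut(\Sigma^\Z)$, $|\Sigma| \geq 2$, embed in one another. A further proof appears in \cite{Sa22}, within a study of partial shifts and symbol permutations on product alphabets. That paper also relies on \cite{KiRo90} to change the alphabet.

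Our starting point is the second proof in \cite{Sa19}, and we keep its design. An automaton $f$, a product of two controlled swaps on three symbols, runs next to five-state registers, and the other generators permute a register according to the symbol beside it. The idea of excluding free subgroups by a law is also from \cite{Sa19}, where the model example $A_5 \wr \Z$ is credited to Agol. Permuting non-overlapping words is the classical marker method \cite{He69,BoLiRu88}.

The simplification is that we never determine the group, nor look for large products in it. A normal subgroup of finite index contains some power $f^n$, and hence all commutators with $f^n$. Put a signal at the distance from a register that $f$ carries it in $n$ steps. These commutators then perform every permutation of that one register, so the subgroup is not solvable. This observation replaces the conveyor belts, the trace, the commutator induction and the index bound. It applies to marker words just as it does to symbols, so the theorem of Kim and Roush is not needed either.

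\section{Results and corollaries}

\begin{theorem}[Salo]
\label{thm:TwoSided}
If $\Sigma$ is a finite alphabet with at least two symbols, then the Tits alternative fails in $\Aut(\Sigma^\Z)$.
\end{theorem}

The one-sided statement was proved in \cite{Sa19} for $|\Sigma| \geq 8$. A suitable choice of marker words gives two more cases.

\begin{theorem}
\label{thm:OneSided}
If $\Sigma$ is a finite alphabet with at least six symbols, then the Tits alternative fails in $\Aut(\Sigma^\N)$.
\end{theorem}

Failure of the alternative passes to overgroups, so the corollaries of Theorem~\ref{thm:TwoSided} for sofic shifts, multidimensional shifts and mapping class groups follow as before from the embeddings collected in \cite{Sa19}. The proofs below use none of the results cited so far.

\section{The construction}
\label{sec:Construction}

Let $W$ be a set of eight words over $\Sigma$, all of the same length, which is \emph{non-overlapping}: no nonempty proper suffix of a word of $W$ is a prefix of a word of $W$. We call an occurrence of a word of $W$ in a point $x \in \Sigma^\Z$ a \emph{block}. Distinct blocks are disjoint. If we overwrite the blocks of $x$ with any words of $W$, the positions of the blocks stay the same. Indeed, a block in a new position would be disjoint from all the overwritten ones, so it would already have been present in $x$.

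Let $u \in W$, and let $\pi$ be a permutation of $W$ that fixes $u$. Define the cellular automaton $\pi_u$ by the rule
\begin{center}
\emph{apply $\pi$ to every block that is immediately followed by $u$.}
\end{center}
The word $u$ occurs in the same positions in $x$ and in $\pi_u(x)$. Hence $(\pi^{-1})_u$ is the inverse of $\pi_u$, and $\pi_u \in \Aut(\Sigma^\Z)$.

Write $W = \{a,b,c\} \sqcup R$, and regard $S = \Sym(R) \cong S_5$ as the group of permutations of $W$ that fix $a$, $b$ and $c$. Our finitely-generated group is
\[ G = \langle\, f,\ \pi_c \ (\pi \in S) \,\rangle, \qquad \text{where } f = (a\;c)_b \circ (a\;b)_c. \]

Call a block a \emph{register} if its word is in $R$. The two factors of $f$ read and write only the blocks $a$, $b$ and $c$, so $f$ commutes with overwriting any given registers by given words of $R$. Consequently, for $n \in \Z$ and $\pi \in S$,
\begin{equation}
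\label{eq:Conjugate}
\parbox{0.8\textwidth}{\emph{$f^{-n} \pi_c f^n$ applies $\pi$ to those registers of $x$ that are immediately followed by $c$ in $f^n(x)$, and changes nothing else.}}
\end{equation}
For the same reason, which registers these are does not depend on the contents of the registers.

\begin{lemma}
\label{lem:Law}
All $g,h \in G$ satisfy $[g,h]^{60} = 1$. In particular, $G$ has no nonabelian free subgroup.
\end{lemma}

\begin{proof}
Let $K$ be the group generated by the maps $f^{-n} \pi_c f^n$, for $n \in \Z$ and $\pi \in S$. It is normal in $G$ and $G/K$ is cyclic, so $[g,h] \in K$.

Fix $x \in \Sigma^\Z$, and let $I$ be the set of positions of its registers. The points obtained from $x$ by varying the contents of the registers form a copy of $R^I$. By \eqref{eq:Conjugate} and the sentence after it, each generator of $K$ acts on this copy coordinatewise, as an element of $S^I$. Hence so does $[g,h]$. Since $S^I$ has exponent $60$, the map $[g,h]^{60}$ fixes $x$.
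\end{proof}

\begin{lemma}
\label{lem:NotSolvable}
No finite-index subgroup of $G$ is solvable.
\end{lemma}

\begin{proof}
Let $H \leq G$ have finite index. Passing to its normal core, we may assume that $H$ is normal. Choose $n \geq 1$ with $f^n \in H$. Then
\[ h_\pi = (\pi_c^{-1} f^{-n} \pi_c) f^n \in H \qquad \text{for all } \pi \in S. \]
Consider the five points
\[ y_r = \cdots aaa \,.\, r\, a^{2n} c\, aaa \cdots \qquad (r \in R), \]
each of which has a single register, beginning at the origin. For $m \geq 2$, whatever stands to the right, the two factors of $f$ act by
\[ r\, a^{m} c \cdots \ \xrightarrow{\ (a\;b)_c\ }\ r\, a^{m-1} b \cdots \ \xrightarrow{\ (a\;c)_b\ }\ r\, a^{m-2} c \cdots. \]
So the register is followed by $c$ in $f^n(y_r)$, and \eqref{eq:Conjugate} gives $f^{-n} \pi_c f^n(y_r) = y_{\pi(r)}$. This point is fixed by $\pi_c^{-1}$, because its register is followed by $a$. Thus
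\[ h_\pi(y_r) = y_{\pi(r)}. \]
The subgroup of $H$ generated by the $h_\pi$ therefore maps onto $S_5$ through its action on these five points. Since $S_5$ is not solvable, neither is $H$.
\end{proof}

\section{Two-sided and one-sided automorphism groups}

It remains to choose the eight words.

\begin{proof}[Proof of Theorem~\ref{thm:TwoSided}]
We may assume $0,1 \in \Sigma$. Take
\[ W = \{\, 11\,0^j\,1\,0^{9-j} \;:\; 1 \leq j \leq 8 \,\}. \]
These words have length $12$, end in $0$, and contain $11$ at the beginning and nowhere else. So $W$ is non-overlapping, and Lemmas~\ref{lem:Law} and~\ref{lem:NotSolvable} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OneSided}]
Using the same local rules on $\N$ and on $\Z$ identifies $\Aut(\Sigma^\N)$ with the group of those $g \in \Aut(\Sigma^\Z)$ for which $g(x)_0$ and $g^{-1}(x)_0$ depend only on $x_{[0,\infty)}$. We may assume $0,1,\ldots,5 \in \Sigma$. Take
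\[ a = 110, \quad b = 210, \quad c = 310, \qquad R = \{120,\ 220,\ 320,\ 420,\ 520\}. \]
Every nonempty suffix of these words contains $0$ and no proper prefix does, so they are non-overlapping. The permutations $(a\;b)$, $(a\;c)$ and $\pi \in S$ change only the first symbol of a word. Hence the automata $(a\;b)_c$, $(a\;c)_b$, $\pi_c$ and their inverses can change $x_0$ only when a block begins at $0$, and in all cases the new value is determined by $x_{[0,5]}$. Thus $G \leq \Aut(\Sigma^\N)$, and Lemmas~\ref{lem:Law} and~\ref{lem:NotSolvable} apply.
\end{proof}

On two symbols the one-sided group has order two \cite{He69}, so it satisfies the alternative. Our argument does not reach the remaining three alphabet sizes.

\begin{question}
Does $\Aut(\Sigma^\N)$ satisfy the Tits alternative when $|\Sigma| \in \{3,4,5\}$?
\end{question}

\end{document}
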